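# Minimum rank and zero forcing of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero forcing was introduced as an upper bound for the maximum nullity of a graph. We show that on random regular graphs these two parameters have different orders of magnitude. For $3\le d=o(n)$, with high probability every symmetric matrix, over every field, whose off-diagonal pattern is the random $d$-regular graph has rank $n-o(n)$. For every $p=o(1)$, the maximum nullity of $G(n,p)$ equals its scattering number up to $o(n)$. In contrast, the zero forcing number of the random $d$-regular graph is $n-(2+\sqrt2+o_d(1))\,n\log d/d$, as predicted by Bal, Bennett, English, MacRury and Prałat.

## 1. Introduction

A symmetric matrix $A$ *has graph* $G$ if, for $u\ne v$, $A_{uv}\neq0$ exactly when $uv\in E(G)$. The diagonal is unrestricted. The *maximum nullity* $M^F(G)$ is the largest nullity of such a matrix over the field $F$, and the *minimum rank* is $\operatorname{mr}^F(G)=n-M^F(G)$. Put $M^*(G)=\max_F M^F(G)$.

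In the zero forcing process, a black vertex with exactly one white neighbour turns that neighbour black. The *zero forcing number* $Z(G)$ is the least size of a black set that eventually turns all of $G$ black. It was introduced in [1] because $M^*(G)\le Z(G)$.

We write $G_{n,d}$ for the uniformly random $d$-regular graph on $[n]$, and "whp" for "with probability tending to 1 as $n\to\infty$".

### Previous results

**Minimum rank.** Hall, Hogben, Martin and Shader [13] proved that, for fixed $p$, whp
$$(c(p)-o(1))n\le \operatorname{mr}^{\mathbb R}(G(n,p))\le(1-p+o(1))n.$$
Their constant $c(p)$ tends to $0$ as $p\to0$. They raised the possibility that the minimum rank is at least $(1-\sqrt p-o(1))n$. For $G_{n,d}$ with $d$ fixed, the bounds I know of come from zero forcing. They give $M^*\le0.17057n$ for $d=3$ [4], and become trivial as $d\to\infty$.

For Haemers' related *minrank*, where the diagonal must be nonzero, the order of magnitude on random graphs is known [2, 12]. The lower bound in [2] is $n\log(1/p)/(80\log n)$. Asymptotic rank formulas are known for sparse random matrices with random or prescribed entries [7, 14]. A note [8] states such a formula for adversarial entries in a nonsymmetric model with independent columns. In the minimum rank problem, the edge weights and the diagonal are both chosen after seeing the graph.

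**Zero forcing.** Kalinowski, Kamčev and Sudakov [16] proved that whp
$$n-Z(G(n,p))=(2+\sqrt2+o(1))\frac{\log(np)}p\qquad\text{for }\ \frac{\log^2n}{\sqrt n}\le p=o(1).$$
Their upper bound on $n-Z$ also holds for smaller $p$ with $np\to\infty$. Bal, Bennett, English, MacRury and Prałat [4] placed $n-Z(G_{n,d})$ between $(\frac12-o_d(1))$ and $(4+o_d(1))$ times $n\log d/d$. They called the determination of the constant a central open problem and predicted $2+\sqrt2$.

### New results

**Theorem 1.** If $3\le d=o(n)$, then whp $M^*(G_{n,d})=o(n)$. For fixed $d\geq3$, whp
$$M^*(G_{n,d})=O_d\!\left(\frac{n(\log\log n)^2}{\log n}\right).$$

In particular, no choice of nonzero real edge weights and diagonal entries on a random regular graph produces an eigenvalue of linear multiplicity.

Irregular graphs can have linear nullity for a simple reason. Let $\operatorname{comp}$ denote the number of components, and define the *scattering number*
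$$\operatorname{sc}(G)=\max_{S\subseteq V(G)}\big(\operatorname{comp}(G-S)-|S|\big).$$
Given $S$, take a matrix with graph $G$ that restricts to the Laplacian of $G-S$. A vector that vanishes on $S$ and is constant on each component of $G-S$ lies in the kernel once it satisfies $|S|$ linear conditions. Hence $M^F(G)\ge\operatorname{sc}(G)$ for every $F$. Equality holds for trees over $\mathbb R$ [15].

**Theorem 2.** Let $G=G(n,p)$.

(a) If $p=o(1)$, then whp $M^F(G)=\operatorname{sc}(G)+o(n)$, uniformly over all fields $F$.

(b) There is an absolute constant $p_0>0$ such that, for $2/n\le p\le p_0$, whp
$$M^*(G)=O\!\left(n\sqrt{\frac{\log\log(1/p)}{\log(1/p)}}+n\sqrt{\frac{\log(np)}{np}}\right).$$

Thus the minimum rank is $n-o(n)$ whenever $1/n\ll p\ll1$. Also, the constant $c(p)$ of [13] can be replaced by one that tends to $1$ as $p\to0$.

There is also a nonsymmetric version. The *term rank* of a matrix is the largest number of nonzero entries with no two in the same row or column. It is an upper bound for the rank.

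**Theorem 3.** Fix $c>0$. Let $P\subseteq[n]^2$ contain the diagonal, and each other position independently with probability $c/n$. Whp every matrix $A$, over every field, with support contained in $P$ satisfies
$$\operatorname{rank}A\ge\operatorname{term\ rank}A-O_c\big(n\sqrt{\log\log n/\log n}\big).$$
In particular, the random digraph with arc probability $c/n$ has minrank $n-o(n)$ over every field.

Finally, we solve the problem of [4] and cover the sparse range left open in [16].

**Theorem 4.** For every $\varepsilon>0$ there is $d_0$ with the following property. Let $G=G_{n,d}$ with $d\ge d_0$ fixed, or $G=G(n,d/n)$ with $d_0\le d\le n^{2/3}$. Then whp
$$\left|\,n-Z(G)-(2+\sqrt2)\frac{n\log d}{d}\right|\le\varepsilon\,\frac{n\log d}d .$$

So, for large fixed $d$, almost every $d$-regular graph has $Z-M^*\ge(1-\varepsilon)n$. Since $Z(G_{n,3})\ge0.0699n$ whp [4], the ratio $Z/M^*$ tends to infinity already for random cubic graphs.

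### Method

A matrix of large nullity has a large block that is determined by the other entries, through a Schur complement. This observation also underlies [2, 12]. If there are $\nu$ other nonzero entries, the usual bound on zero patterns [20] allows $n^{O(\nu)}$ supports for the block. That is more than the total number of graphs in question.

We reduce this count to $(\log n)^{O(\nu)}$ for sparse blocks (Section 2). It follows that such blocks contain few edges of a random graph (Section 3). A deterministic argument turns this into rank bounds (Section 4). Section 5 proves Theorem 4 independently.

## 2. Counting supports

**Lemma 5.** Let $L(w)$ be an $m\times m$ matrix and $b(w)$ a vector of length $m$, with entries in $\mathbb Z[w_1,\dots,w_\nu]$. Suppose each entry has degree at most 1 and coefficient $\ell_1$-norm at most $h$, where $h\geq1$. Consider the vectors $L(w)^{-1}b(w)$, over all fields $F$ and all $w\in F^\nu$ with $L(w)$ invertible. The number of their supports is at most
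$$\binom{m+\nu}{\nu}^2\big(1+m^2\log_2(mh)\big).$$

We use two standard facts over $\mathbb C$.

* *Bihomogeneous Bézout bound* [18]. A system of $m+\nu$ equations in $(w,x)\in\mathbb C^\nu\times\mathbb C^m$, each of degree at most 1 in $w$ and at most 1 in $x$, has at most $\binom{m+\nu}\nu$ isolated solutions.
* *Chardin's bound* [6]. On an irreducible affine variety of dimension $\nu$ and degree $\delta$, the polynomials of degree at most $t$ span a space of functions of dimension at most $\delta\binom{t+\nu}\nu$.

**Proof.** We may assume that $\Delta=\det L$ is a nonzero polynomial. By Cramer's rule, the solution of $Lx=b$ is $x_i=\Delta_i/\Delta$. For $S\subseteq[m]$ put
$$f_S=\Delta^{m-|S|}\prod_{i\in S}\Delta_i\in\mathbb Z[w].$$
Its coefficient vector has $\ell_1$-norm at most $(mh)^{m^2}$. Let $\rho$ be the dimension of the span of all the $f_S$.

Let $Y\subseteq\mathbb C^{\nu+m}$ be the Zariski closure of $\{(w,L(w)^{-1}b(w)):\Delta(w)\ne0\}$. It is irreducible of dimension $\nu$. A generic affine subspace of codimension $\nu$ meets $Y$ in $\deg Y$ points, all with $\Delta\ne0$. These are isolated solutions of $L(w)x=b(w)$ together with $\nu$ affine equations. Hence $\deg Y\le\binom{m+\nu}\nu$.

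On $Y$ we have $f_S=\Delta^m\prod_{i\in S}x_i$. Chardin's bound with $t=m$ therefore gives $\rho\le\binom{m+\nu}\nu^2$.

We finish with the argument of Rónyai, Babai and Ganapathy [20], made independent of the field as in Nelson [19]. List the supports $S_1,\dots,S_q$ in order of nonincreasing size. At a point realizing $S_i$, the polynomial $f_{S_i}$ is nonzero, while $f_{S_j}$ vanishes for all $j<i$. So the lattices $\Lambda_i=\sum_{j\le i}\mathbb Zf_{S_j}$ strictly increase.

At most $\rho$ steps raise the rank of the lattice, and each of them multiplies the covolume by at most $(mh)^{m^2}$. Every other step divides the covolume by at least 2. A lattice of integer vectors has covolume at least 1. Hence $q\le\rho+\rho m^2\log_2(mh)$. ∎

**Conventions for Sections 2–4.** Let $d\ge1$ be real, and put
$$p=d/n,\qquad \ell=\log(1/p),\qquad\lambda=(\log\ell)/\ell .$$
We assume that $\ell$ exceeds a large absolute constant. A number is *small* if it is at most $\ell^{O(dn)}$. For example, $2^{dn}$, $d^n$ and $\ell^{dn}$ are small, and so is a product of boundedly many small numbers.

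A set of rows, or of columns, of a matrix $A$ is *removable* if deleting it does not change the rank. By rank–nullity, a column set $C$ is removable exactly when the restriction map $\ker A\to F^C$ is onto.

A block $R\times C$ is *redundant* if $R$ and $C$ are both removable. In that case we can choose a row basis $I$ disjoint from $R$ and a column basis $J$ disjoint from $C$. Then $A[I,J]$ is invertible and
$$A[R,C]=A[R,J]\,A[I,J]^{-1}A[I,C].\tag{1}$$

Call an $n\times n$ matrix *sparse* if it has at most $3dn$ nonzero entries and at most $2d\ell$ in each row. We pad smaller matrices with zeros, which preserves redundancy.

**Lemma 6.** Fix $\Omega\subseteq[n]^2$. Consider all sparse matrices $A$, over all fields, together with a redundant block such that the support of $A$ outside the block is $\Omega$. The number of possibilities for the support $T$ of $A$ inside the block is small.

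**Proof.** We recover $T$ from the supports of a few vectors $A[R,C]a$, using the hashing and bit tests familiar from sparse recovery. We may assume $T\neq\emptyset$.

Let $\beta=\lceil d\ell^2\rceil$. Partition the columns at random into $\beta$ buckets whose sizes differ by at most one. Two given columns share a bucket with probability at most $1/\beta$. Let $T_0$ consist of the elements of $T$ that share both their row and their bucket with another element of $T$. Then
$$\mathbb E|T_0|\le3dn\cdot2d\ell/\beta\le6dn/\ell.$$
Choose a partition with $|T_0|\le 6dn/\ell$.

There are at most $16^n$ choices for $R,C,I,J$ and at most $\beta^n$ for the partition. The number of choices for $T_0$ is at most
$$\left(\frac{en^2}{6dn/\ell}\right)^{6dn/\ell}=e^{O(dn)}.$$
These numbers are small, so we may fix all these data.

Label the columns in each bucket $1,2,\dots$ in binary, using $O(\ell)$ bits. For each bucket and bit position, let $a\in\{0,1\}^C$ indicate the columns of $C$ in that bucket whose label has a 1 in that position. This gives $O(d\ell^3)$ test vectors.

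The supports of the vectors $A[R,C]a$ determine $T$. To see this, fix a row and a bucket. If their intersection contains at least two elements of $T$, these are listed in $T_0$. Otherwise, the tests for that bucket spell out the label of the only element, or all vanish if there is none.

By (1), $A[R,C]a$ is the $z$-part of the unique solution of the square system
$$A[I,J]\,y=A[I,C]\,a,\qquad z-A[R,J]\,y=0 .$$
This system has at most $n$ unknowns and involves only entries of $A$ outside the block. Regard the entries in $\Omega$ as parameters, adding unused ones so that there are $\nu=\lfloor3dn\rfloor$. Take the direct sum of the systems over all test vectors. The result has the form in Lemma 5, with $m=O(dn\ell^3)$ and $h=n$. So the number of supports of its solution is at most
$$\big(e(m+\nu)/\nu\big)^{2\nu}\,n^{O(1)}=\ell^{O(dn)}.\qquad∎$$

## 3. Redundant blocks in a random graph

Call a random graph $G$ on $[n]$ *$d$-diffuse* if whp $e(G)\le dn$, and
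$$\Pr(G=G')\le e^{O(dn)}p^{e(G')}$$
for every graph $G'$ with at most $dn$ edges.

Clearly $G(n,p')$ is $d$-diffuse for all $p'\le p$. For $3\le d\le n/2$, the number of $d$-regular graphs on $[n]$ is
$$\Theta(1)\binom{n-1}d^n\big(\mu^\mu(1-\mu)^{1-\mu}\big)^{\binom n2},\qquad \mu=\frac d{n-1};$$
see [17], which completes work of McKay and Wormald. By Stirling's formula,
$$\Pr\big(G(n,d/n)\text{ is $d$-regular}\big)\ge e^{-O(n\log d)}.\tag{2}$$
Conditioning on this event shows that $G_{n,d}$ is $d$-diffuse.

For a vertex set $\Gamma$ in a graph $H$, let $\partial\Gamma$ be the set of vertices outside $\Gamma$ with a neighbour in $\Gamma$. Call $\Gamma$ *clean* if $|\Gamma|\le\ell$, the graph $H[\Gamma]$ is a tree, and each vertex of $\partial\Gamma$ has exactly one neighbour in $\Gamma$.

A *boundary matrix* of $H$ is a matrix $Q$, over any field, of the following kind. Its rows are indexed by $V(H)$. Its columns are indexed by the components of some induced subgraph $H[U]$, all of which are clean. The entry $Q_{v\Gamma}$ is nonzero exactly when $v\in\partial\Gamma$. Deleting columns from a boundary matrix gives another boundary matrix.

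**Proposition 7.** Let $G$ be $d$-diffuse and let $\tau=c_0\lambda dn$, where $c_0$ is a sufficiently large constant. Whp the following hold for every subgraph $H\subseteq G$ of maximum degree at most $d\ell$.

1. If $A$ has graph $H$ and $B\times B$ is a redundant block of $A$, then $e(H[B])\le\tau$.
2. For every $U\subseteq V(H)$, at most $2\tau$ components of $H[U]$ are not clean.
3. Every redundant block of a boundary matrix of $H$ has at most $\tau$ nonzero entries.

**Proof.** Consider only graphs $G$ with at most $dn$ edges. In each case we define a set $D\subseteq E(H)$ and show that, given $G_0=G-D$, the number of possibilities for $D$ is small. The probability that some such $D$ has more than $\tau$ edges is then at most
$$\sum_{G_0}\ell^{O(dn)}p^{e(G_0)+\tau}\le\ell^{O(dn)}(1+p)^{\binom n2}e^{-\ell\tau}\le\ell^{-dn},$$
provided $c_0$ is large.

Given $G_0$, the number of choices for its subgraph $H-D$ and for a bounded number of vertex sets is small. We may therefore treat these as known.

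*(1)* Take $D=E(H[B])$. The matrix $A$ is sparse. Its support outside $B\times B$ is determined by $H-D$, by $B$, and by the set of vertices with nonzero diagonal entry. Its support inside the block determines $D$. Lemma 6 applies.

*(2)* At most $n/\ell\le\tau$ components have more than $\ell$ vertices. For every other component $\Gamma$ that is not clean, put one edge into $D$. If $H[\Gamma]$ has a cycle, take an edge of that cycle. Otherwise, take one of two edges joining $\Gamma$ to a common vertex of $\partial\Gamma$.

Each chosen edge meets only one component of $H[U]$, and deleting $D$ does not change the vertex sets of the components. The edge chosen for $\Gamma$ has one end in $\Gamma$. Its other end lies in $\Gamma$ or is adjacent to $\Gamma$ in $H-D$. So there are at most $1+\ell(\ell+d\ell^2)\le3d\ell^3$ options per component, and $(3d\ell^3)^n$ is small.

*(3)* The nonzero entries of $Q$ correspond bijectively to the edges of $H$ leaving $U$. Let $D$ be the edges corresponding to entries in the block. Index each column by the least vertex of its component, so that $Q$ is sparse after padding.

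The graph $H-D$ and the set $U$ determine the components and the support of $Q$ outside the block. By Lemma 6, the number of possible supports inside the block is small. To recover $D$, it remains to choose the neighbour of $v$ in $\Gamma$ for each nonzero position $(v,\Gamma)$ in the block. There are at most $\ell^{dn}$ ways to do so. ∎

## 4. From redundant blocks to rank

**Lemma 8.** Suppose $H$ satisfies conclusions 1 and 2 of Proposition 7, and $A$ has graph $H$. Then some boundary matrix $Q$ of $H$ satisfies
$$\operatorname{null}A\le\operatorname{null}Q+4\tau.$$

**Proof.** Choose a matching in $H$ that is maximal subject to its vertex set $B$ being a removable set of columns of $A$. By symmetry, $B\times B$ is redundant. So the matching has at most $\tau$ edges, and
$$K=\{x\in\ker A:x|_B=0\}$$
has dimension at least $\operatorname{null}A-2\tau$. Let $U$ be the union of the supports of the vectors in $K$.

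For every edge $uv$ of $H[U]$, the nonzero functionals $x\mapsto x_u$ and $x\mapsto x_v$ on $K$ are proportional. Otherwise $\ker A\to F^{B\cup\{u,v\}}$ would be onto, and we could add $uv$ to the matching. Hence, for each component $\Gamma$ of $H[U]$, the restriction of $K$ to $\Gamma$ is spanned by a single vector $z_\Gamma$ with no zero coordinate. Extend $z_\Gamma$ by zero outside $\Gamma$.

Let $Q$ have columns $Az_\Gamma$, one for each clean component $\Gamma$. We check that $Q$ is a boundary matrix.

* For $v\in\Gamma$ we have $(Az_\Gamma)_v=0$, because $z_\Gamma$ agrees with a vector of $K$ on $\Gamma\cup\partial\Gamma$.
* For $v\in\partial\Gamma$, the entry $(Az_\Gamma)_v$ is a single nonzero product.
* All other entries vanish.

The vectors of $K$ that vanish on all components that are not clean form a subspace of codimension at most $2\tau$. Each such vector is $x=\sum y_\Gamma z_\Gamma$ for a unique $y$, and $Qy=Ax=0$. ∎

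For a set $X$ of columns of a matrix $Q$, let $Q_X$ be the submatrix they form, and let $N(X)$ be the set of nonzero rows of $Q_X$. Put
$$\operatorname{def}Q=\max_X\big(|X|-|N(X)|\big).$$
By König's theorem, the term rank of $Q$ is its number of columns minus $\operatorname{def}Q$.

**Lemma 9.** Let $Q$ have at most $n$ columns, and let $0<\tau\le n$. Suppose that, for every $X$, every redundant block of $Q_X$ has at most $\tau$ nonzero entries.

(a) We have $\operatorname{null}Q\le\operatorname{def}Q+3\sqrt{n\tau}$.

(b) If $\gamma>0$ and $|N(X)|\ge(1+\gamma)|X|$ for all $X$, then $\operatorname{null}Q\le\tau\big(2+\log_{1+\gamma}(n/\tau)\big)$.

**Proof.** Write $k(X)=\operatorname{null}Q_X$. We claim that every $X$ has a subset $X'$ with
$$k(X')\ge k(X)-\tau,\qquad|N(X')|\le|X|-k(X)+\tau.\tag{3}$$

In $Q_X$, choose a set of nonzero entries in distinct rows and columns, maximal subject to its row set $R$ and column set $C$ both being removable. Then $|R|=|C|\le\tau$. Let $X'$ be the set of columns $c\in X\setminus C$ for which $C\cup\{c\}$ is removable.

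A column in $X\setminus(C\cup X')$ is not spanned by the other columns of $Q_{X\setminus C}$. So every kernel vector of $Q_{X\setminus C}$ is supported on $X'$. Thus $k(X')=k(X\setminus C)=k(X)-|C|$.

If $r\in N(X')\setminus R$, then $R\cup\{r\}$ is not removable, by maximality. So row $r$ of $Q_X$ is not spanned by the other rows outside $R$. The rows in $N(X')\setminus R$ are therefore linearly independent, and there are at most $\operatorname{rank}Q_X=|X|-k(X)$ of them. This proves (3).

Let $X_0$ be the set of all columns, let $X_{i+1}=X_i'$, and put $k_0=\operatorname{null}Q$. Then $k(X_i)\ge k_0-i\tau$.

(a) We have
$$|X_{i+1}|\le|N(X_{i+1})|+\operatorname{def}Q\le|X_i|-(k_0-\operatorname{def}Q)+(i+1)\tau .$$
Summing over $0\le i<q$ gives $k_0-\operatorname{def}Q\le n/q+\tau(q+1)/2$. Take $q=\lceil\sqrt{n/\tau}\,\rceil$.

(b) As long as $k(X_i)\ge\tau$, we have $|X_i|\ge\tau$ and $(1+\gamma)|X_{i+1}|\le|X_i|$. So $k(X_q)<\tau$ for some $q\le1+\log_{1+\gamma}(n/\tau)$. Then $k_0\le(q+1)\tau$. ∎

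We now apply these lemmas to a $d$-diffuse graph $G$. Assume that $e(G)\le dn$ and that the conclusions of Proposition 7 hold. Let $V_0$ be the set of vertices of degree greater than $d\ell$, so that $|V_0|\le2n/\ell$. Deleting the rows and columns in $V_0$ from a symmetric matrix lowers its nullity by at most $|V_0|$. Deleting $V_0$ from a graph raises its scattering number by at most $|V_0|$.

### A bound for small degrees

Every subgraph $H\subseteq G$ satisfies
$$M^*(H)\le\operatorname{sc}(H)+O\big(n\sqrt{d\lambda}\big).\tag{4}$$
This is trivial if $\tau>n$. Otherwise, apply Lemmas 8 and 9(a) to $H'=H-V_0$. If $X$ is a set of columns of a boundary matrix $Q$ of $H'$, then each member of $X$ is a component of $H'-N(X)$. Hence $\operatorname{def}Q\le\operatorname{sc}(H')$. So
$$M^*(H)\le\operatorname{sc}(H)+2|V_0|+4\tau+3\sqrt{n\tau},$$
which gives (4).

### A bound for large degrees

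Let $G=G(n,d/n)$ with $d\ge2$, or $G=G_{n,d}$ with $d\geq3$. We claim that whp
$$M^*(G)=O\Big(n\sqrt\lambda+n\sqrt{(\log d)/d}\Big).\tag{5}$$

In $G(n,p)$, a given set of $k\geq2$ vertices spans fewer than $pk^2/8$ edges with probability at most $e^{-pk^2/32}$, by Chernoff's inequality. Take a union bound over the $2^n$ sets, and use (2) in the regular case. For a large constant $c_1$, whp every set of size $k\ge c_1n\sqrt{(\log d)/d}$ spans at least $pk^2/8$ edges of $G$.

Now let $A$ have graph $G-V_0$, and let $B$ be the complement of a column basis. Then $|B|=\operatorname{null}A$ and $B\times B$ is redundant, so $e(G[B])\le\tau$. Hence either $|B|<c_1n\sqrt{(\log d)/d}$ or $|B|\le\sqrt{8\tau/p}=O(n\sqrt\lambda)$. This proves (5).

### Proof of Theorem 2

Part (b) is (5). For part (a), take $d=\max(1,np)$, so that $\ell=\log(n/d)\to\infty$. Use (4) when $d\le\sqrt\ell$ and (5) when $d>\sqrt\ell$. In both cases $M^*(G)\le\operatorname{sc}(G)+o(n)$. The lower bound was proved in the introduction. ∎

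### Proof of Theorem 1

If $d\to\infty$, apply (5). By passing to subsequences, it remains to treat fixed $d\ge3$. Then $V_0=\emptyset$ and $\tau=\Theta_d(n\log\log n/\log n)$.

By Lemmas 8 and 9(b), it suffices to show that whp
$$|N(X)|\ge\Big(1+\frac1{50d}\Big)|X|\tag{6}$$
for every nonempty column set $X$ of every boundary matrix of $G$.

Suppose that $j$ members of $X$ have more than one vertex. An induced tree with $t$ vertices sends out $(d-2)t+2$ edges. This equals $d$ for $t=1$ and is at least $d+1$ otherwise. Therefore $d|N(X)|\ge d|X|+j$, which gives (6) if $j\ge|X|/50$.

Otherwise, the singletons in $X$ form an independent set $I$ with $0.98|X|\le|I|\le n/2$. By Friedman's theorem [9], whp all nontrivial eigenvalues of the adjacency matrix $A_G$ have absolute value at most $2\sqrt{d-1}+o(1)\le0.95d$. By Cauchy–Schwarz,
$$d^2|I|^2\le|\partial I|\,\|A_G\mathbf 1_I\|^2\le|\partial I|\cdot d^2|I|\,\frac{1+0.95^2}2 .$$
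So $|N(X)|\ge|\partial I|\ge1.05|I|\ge1.02|X|$, which again gives (6). ∎

### Proof of Theorem 3

Let $\pi$ be a uniformly random permutation of $[n]$, independent of $P$. Form a bipartite graph $G$ on $[2n]$ by joining $i$ to $n+\pi(j)$ for each $(i,j)\in P$. A graph $G'$ with $m$ edges has at most $2^m$ perfect matchings, so
$$\Pr(G=G')\le2^m(c/n)^{m-n}/n!.$$
Hence $G$ is $(2c+1)$-diffuse, with $2n$ in place of $n$.

The support of $A$ corresponds to a subgraph of $G$. Delete the rows and columns corresponding to $V_0$. This does not raise the rank, and it lowers the term rank by $O(n/\ell)$.

After adding zero rows, the remaining matrix is a boundary matrix of its support graph: take $U$ to be the column vertices, so that all components are singletons. Lemma 9(a) and König's theorem give the stated bound. A matrix with nonzero diagonal has term rank $n$, which gives the last assertion. ∎

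## 5. The zero forcing number

Let $G$ be as in Theorem 4, and put
$$p=d/n,\qquad s=n\log d/d,\qquad\kappa=2+\sqrt2.$$
Fix $0<\varepsilon<1/10$. Take $d$ large in terms of $\varepsilon$, and let $n\to\infty$. It suffices to prove that whp $n-Z(G)=(\kappa+O(\varepsilon))s$.

**Lemma 10.** Let $E_1,E_0$ be disjoint sets of pairs inside a vertex set $X$ with $|X|\le20s$. Suppose $E_1$ has maximum degree at most 2. Then
$$\Pr\big(E_1\subseteq E(G),\ E_0\cap E(G)=\emptyset\big)=p^{|E_1|}\exp\big(-p|E_0|+O(sd^{-1/3})\big).$$

**Proof.** For $G(n,p)$, the error in the exponent is $O(p^2s^2)=O(ps\log d)$. This suffices because $p\le d^{-1/2}$.

For $G_{n,d}$, impose the conditions one at a time. Suppose that subsets $E_1'\subseteq E_1$ and $E_0'\subseteq E_0$ have been imposed, and let $uv$ be the next pair. Split the $d$-regular graphs satisfying the conditions so far into $\mathcal G^+$ and $\mathcal G^-$, according to whether they contain $uv$. Put $\delta=(\log d)/d$.

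A switching from $\mathcal G^+$ to $\mathcal G^-$ replaces edges $uv,ab,ce$ by non-edges $va,bc,eu$. Here the six vertices are distinct and the imposed conditions must be preserved.

For a graph in $\mathcal G^+$, there are $(dn)^2$ choices of oriented edges $ab,ce$. A choice is valid if $a,b,c,e$ are distinct and outside $X$, and $va,bc,eu$ are non-edges. So there are $(1-O(\delta))(dn)^2$ switchings.

A graph in $\mathcal G^-$ has at most $d^2\cdot dn$ reverse switchings. For a lower bound, choose distinct neighbours $a$ of $v$ and $e$ of $u$ with $va,eu\notin E_1'$. This can be done in at least $(d-2)(d-3)$ ways. Then choose an oriented edge $bc$ whose ends avoid $X$ and the closed neighbourhoods of $a$ and $e$. So there are $(1-O(\delta))d^3n$ reverse switchings.

Thus both classes are nonempty, and the conditional probability of the edge $uv$ is $(1+O(\delta))p$. Multiplying these conditional probabilities gives an error of $O(\delta s+\delta ps^2)=O(sd^{-1/3})$ in the exponent. ∎

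### Upper bound on $n-Z$

We use the truncation idea of [16]. Let $k=\lceil(1+\varepsilon)\kappa s\rceil$ and suppose $Z(G)\le n-k$. Let $v_i$ force $w_i$ at step $i$, for $1\le i\le k$. The $v_i$ are distinct, and so are the $w_i$. For $i<j$, the vertex $w_j$ is neither equal nor adjacent to $v_i$.

The non-edges $v_iw_j$ with $i<j$ are all different. Indeed, if $v_i=w_{j'}$ and $w_j=v_{i'}$ with $i'<j'$, then $i<j\le i'<j'\le i$, which is impossible.

Put $a=\lceil k/\sqrt2\,\rceil$ and $q=\lceil20/\varepsilon\rceil$. Split $[k]$ into $q$ intervals of length at most $\lceil k/q\rceil$. Record the sets $\{v_i:i\le a\}$ and $\{w_j:j>k-a\}$, labelling each element by the interval containing its index. There are at most $(enq/a)^{2a}\le d^{2a}$ possible records.

The record certifies the non-edge $v_iw_j$ whenever the interval of $i$ precedes that of $j$. The number of certified non-edges is at least
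$$a^2-\binom{2a-k+1}2-k\lceil k/q\rceil\ge(\sqrt2-1-2/q)k^2 .$$
We have $pk\ge(1+\varepsilon)\kappa\log d$ and $(\sqrt2-1)\kappa=\sqrt2$. So Lemma 10 gives
$$\Pr(Z\le n-k)\le\exp\big(2a\log d-(\sqrt2-1-2/q)pk^2+O(s)\big)\le e^{-\varepsilon k\log d+O(s)}=o(1).$$

### Lower bound on $n-Z$

Now let $k=\lfloor(1-\varepsilon)\kappa s\rfloor$. A *witness* of length $r$ consists of $2r$ distinct vertices $v_1,w_1,\dots,v_r,w_r$ such that each $v_iw_i$ is an edge and $v_iw_j$ is a non-edge for $i<j$.

Given a witness, the complement of $\{w_1,\dots,w_r\}$ is a zero forcing set, because $v_1,\dots,v_r$ can force in turn. Let $f$ be the largest $r\le k$ for which a witness of length $r$ exists. Then $n-Z\ge f$. Following Frieze [10], we combine a weak second moment estimate with concentration.

**Second moment.** Fix disjoint vertex sets $V_1,\dots,V_k,W$ with $|V_i|=g=\lfloor n/(2k)\rfloor$ and $|W|=\lfloor n/2\rfloor$. A *candidate* is a choice of $v_i\in V_i$ and distinct $w_i\in W$ for $i\le k$. Let $Y$ count the candidates that are witnesses.

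Take two independent uniform candidates $(v_i,w_i)$ and $(v'_i,w_i')$. Suppose they share $c$ required edges and $h$ required non-edges. Pairs with conflicting requirements contribute nothing to $\mathbb EY^2$. So Lemma 10 gives
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le e^{O(sd^{-1/3})}\,\mathbb E\big[p^{-c}e^{ph}\big].$$

Let $I=\{i:v_i=v_i'\}$, let $J=\{j:w_j\in\{w'_1,\dots,w'_k\}\}$, and put $t=|I|+|J|$. Then
$$h\le|I||J|-\binom{|I\cap J|+1}2\le\frac{t^2}4-\frac{(t-k)_+^2}2\le\frac{kt}\kappa .$$
For $t\le k$, the last inequality holds because $\kappa<4$. For $t>k$, it follows from
$$k-\frac t4-\frac{k^2}{2t}\le k\Big(1-\frac1{\sqrt2}\Big)=\frac k\kappa.$$
Thus $e^{ph}\le z^{t}$, where $z=d^{1-\varepsilon}$.

The number $c$ counts the indices $i$ with $(v_i,w_i)=(v_i',w_i')$. So $p^{-c}z^t$ is a product of one factor for each $i\le k$. Fix the second candidate and reveal the first one pair at a time. There are always at least $n/3$ choices for $w_i$. Hence the conditional expectation of the $i$th factor is at most
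$$\Big(1+\frac zg\Big)\Big(1+\frac{3kz}n\Big)+\frac{3z^2}{gnp}=1+O(d^{-\varepsilon}\log d).$$
It follows that
$$\Pr(f=k)\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\exp\big(-O(sd^{-\varepsilon}\log d)\big).\tag{7}$$

It remains to deduce that whp $f\ge k-\varepsilon s$. We use the fact that deleting a pair $(v_i,w_i)$ from a witness leaves a witness.

**Concentration in $G(n,p)$.** For each vertex, take its edges to earlier vertices as one independent coordinate. Changing one coordinate changes $f$ by at most 1, and the event $f\ge r$ is certified by $2r$ coordinates. Talagrand's inequality [3, §7.7] gives
$$\Pr(f\le k-\varepsilon s)\Pr(f\ge k)\le\exp\big(-\varepsilon^2s^2/(8k)\big).$$
Together with (7), this shows that $\Pr(f\le k-\varepsilon s)=o(1)$ when $d\ge d_0$.

**Concentration in $G_{n,d}$.** Use the pairing model, with $d$ points at each vertex and $m=dn$ points in all. A uniform permutation $\sigma$ of the points gives the pairs $\{\sigma(2i-1),\sigma(2i)\}$. We regard $f$ as a function of $\sigma$.

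Let $\theta$ be an independent uniform transposition. The modified logarithmic Sobolev inequality for random transpositions [5, 11] gives an absolute constant $c_2$ such that, for every real function $\phi$,
$$\operatorname{Ent}(e^\phi)\le c_2m\,\mathbb E\big[e^{\phi(\sigma)}(\phi(\sigma)-\phi(\theta\sigma))_+^2\big].$$
Suppose that $m\,\mathbb E_\theta(f(\sigma)-f(\theta\sigma))_+^2\le V$ for every $\sigma$. Then Herbst's argument (see [5]) yields, for $t\geq0$,
$$\Pr(f\ge\mathbb Ef+t)\le e^{-t^2/(4c_2V)}.\tag{8}$$

To bound $V$, fix $\sigma$ and a witness of length $f(\sigma)$. For each required edge, fix one pair of points realizing it. A transposition removes at most two pairs and creates at most two, so it changes $f$ by at most 4.

The witness survives unless one of the fixed pairs is removed, or a new pair has both ends at witness vertices. These events have probabilities $O(k/m)$ and $O((k/n)^2)$ respectively. We may therefore take
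$$V=O(k+dk^2/n)=O(s\log d).$$

For fixed $d$, the pairing is simple with probability bounded away from zero. So (7) also holds in the pairing model for large $n$. Comparing (7) with (8) gives
$$k-\mathbb Ef=O(sd^{-\varepsilon/2}\log d)\le\varepsilon s/2.$$

Finally, the martingale inequality for pairings [21, Theorem 2.19] gives $\Pr(|f-\mathbb Ef|\ge t)\le2e^{-\Omega(t^2/(dn))}$. Take $t=\varepsilon s/2$ and condition on simplicity. Then whp $f\ge k-\varepsilon s$, which completes the proof of Theorem 4. ∎

## 6. What remains open

We have not determined the order of $M^*(G_{n,d})$ for fixed $d$. The bound (4) applies to all subgraphs, and in that generality its error term cannot be $o(n/\log n)$. Indeed, repeatedly removing a shortest cycle from $G_{n,d}$ yields $\Omega(n/\log n)$ disjoint cycles, and their union $H$ has $M^{\mathbb R}(H)=2\operatorname{sc}(H)$. A bound of the form $n^{1-c}$ in Theorem 1 would therefore have to make stronger use of the requirement that every edge has nonzero weight. The asymptotic minimum rank of $G(n,p)$ for fixed $p$ also remains open.
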